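\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\DecGen}{DecGen}
\DeclareMathOperator{\DecEx}{DecEx}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rk}{\mathrm{k}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\rhobar}{\overline{\rho}}

\title{Minors detect trivial decomposition matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
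Let $A$ be an algebra, free of finite rank over an integral domain $R$, whose generic fiber splits. For noetherian $R$, Thiel proved that the decomposition matrices of $A$ are trivial on a dense open subset of $\Spec(R)$, and that the locus of triviality is itself open when every fiber splits. We give a short proof of both theorems. It rests on the Cayley--Hamilton theorem and on the fact that conjugation on a matrix algebra has determinant one. It works over any integral domain and gives equations for the exceptional locus.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Brauer, the irreducible representations of a finite group stay irreducible and distinct modulo any prime not dividing the group order. Geck and Rouquier \cite{GR} carried reduction modulo a prime over to algebras $A$ that are free of finite rank over an integral domain $R$. Their \emph{decomposition map} at $\fp\in\Spec(R)$ goes from the Grothendieck group of the generic fiber $A^K$ to that of the fiber $A(\fp)$. It is called \emph{trivial} if it matches the simple modules bijectively.

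Suppose that $A^K$ splits. Triviality for generic $\fp$ was first established over normal base rings in two situations:
\begin{enumerate}
\item[(a)] for $R$ noetherian of dimension one, by Geck \cite{Geck};
\item[(b)] for $A$ symmetric and $A^K$ semisimple, by means of Schur elements and Tits's deformation theorem \cite[Chapter 7]{GP}.
\end{enumerate}
Thiel \cite{Thiel} proved it over every noetherian domain. He also showed that, for a split fiber, triviality is equivalent to preservation of the dimension of the Jacobson radical, and that it is an open condition if all fibers split. His proof compares different decomposition maps through the Brauer--Nesbitt map. It then passes to discrete valuation rings by a theorem of Grothendieck and applies Tits's deformation theorem. Openness comes from the theory of ind-constructible sets.

We prove these three results without any of those tools. Consider the surjection
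\[
\rho\colon A^K\longrightarrow \prod_i \Mat_{d_i}(K)
\]
given by the simple $A^K$-modules. We make two observations.
\begin{enumerate}
\item[(1)] Every reduction $\rhobar$ of $\rho$ has nil kernel, by Cayley--Hamilton. So the only thing that can fail at a prime is the surjectivity of $\rhobar$, which is a condition on the maximal minors of $\rho$.
\item[(2)] These minors do not depend on the bases chosen in the simple modules. So the same finitely many elements of $K$ serve for all primes at once.
\end{enumerate}
The first gives the criterion for triviality and its genericity, and the second gives openness. The noetherian hypothesis disappears, except from the statement that finitely many strata cover $\Spec(R)$.

Several ingredients have antecedents. Using the dimension of the radical as an intermediary, and clearing denominators in $\rho$, are ideas of Geck \cite{Geck} and Thiel \cite{Thiel}. Generic splitting is already in Cline--Parshall--Scott \cite{CPS}. The Cayley--Hamilton argument is of a kind familiar from pseudorepresentations; compare \cite[Lemma 2.10]{Chenevier}. For a single matrix algebra, the minors in (2) are the classical discriminants of $d^2$ matrices \cite{Formanek}, and discriminants are used to detect absolute irreducibility in \cite{Nakamoto}. Brown and Yakimov \cite{BY} describe Azumaya loci of prime PI algebras by related ideals built from trace forms. Semicontinuity arguments on the variety of algebras over an algebraically closed field go back to Gabriel \cite{Gabriel}. No result of these papers is used in our proofs.

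In \S\ref{sec:dec} we recall the definitions and list the textbook facts we need. The theorems are stated in \S\ref{sec:main}, together with two examples. Observation (1) is the subject of \S\ref{sec:jac} and observation (2) that of \S\ref{sec:open}. Some remaining questions are in \S\ref{sec:questions}.

\section{Decomposition maps}\label{sec:dec}

\begin{quote}
In the whole paper, $R$ is an integral domain, $K$ is its fraction field, and $A$ is an $R$-algebra with a finite $R$-basis $a_1,\dots,a_n$.
\end{quote}

For a commutative $R$-algebra $C$ put $A^C=C\otimes_R A$. The \emph{fiber} at $\fp\in\Spec(R)$ is $A(\fp)=A^{\rk(\fp)}$, where $\rk(\fp)$ is the residue field. We write $A|_\fp$ for the $R/\fp$-algebra $A/\fp A$ and identify $\Spec(R/\fp)$ with $\rV(\fp)$. Modules over an algebra over a field are finite-dimensional, and $\rG_0$ denotes their Grothendieck group.

\subsection{Split algebras}\label{sec:split}

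Let $B$ be a finite-dimensional algebra over a field $F$. Its radical $\Jac(B)$ is nilpotent and contains every nil ideal. The algebra $B$ \emph{splits} if there is a surjective $F$-algebra morphism $B\to\prod_i\Mat_{d_i}(F)$ with nil kernel. The kernel is then $\Jac(B)$, the column spaces $F^{d_i}$ are the simple $B$-modules, each occurring once, and
\begin{equation}\label{eq:wedderburn}
\dim_F\Jac(B)=\dim_F B-\sum_i d_i^2 .
\end{equation}
Such a surjection remains one after extending scalars to a field $k\supseteq F$. So for split $B$, scalar extension preserves the dimension of the radical and is a bijection on simple modules. In particular $\rG_0(B)=\rG_0(k\otimes_F B)$.

\subsection{Commutative algebra}

We use the following four facts. The field $K$ counts as a valuation ring of itself.
\begin{enumerate}
\item[(C1)] For a prime $\fq$ of a subring $C\subseteq K$ there is a valuation ring $(\cO,\fm)$ of $K$ with $C\subseteq\cO$ and $\fm\cap C=\fq$ \cite[Theorem 10.2]{Matsumura}.
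\item[(C2)] Finitely generated torsion-free modules over a valuation ring are free \cite[VI, \S3.6]{Bourbaki}.
\item[(C3)] The integral closure $\Rbar$ of $R$ in $K$ is the intersection of the valuation rings of $K$ containing $R$ \cite[Theorem 10.4]{Matsumura}.
\item[(C4)] If $C\subseteq C'$ is an integral extension, every prime of $C$ is the contraction of a prime of $C'$ \cite[Theorem 9.3]{Matsumura}.
\end{enumerate}

\subsection{Gates}\label{sec:gates}

We follow the terminology of \cite{Thiel}. Let $(\cO,\fm)$ be a local ring with $R\subseteq\cO\subseteq K$ and $\fm\cap R=\fp$. Its residue field $k$ contains $\rk(\fp)$, and scalar extension embeds $\rG_0(A(\fp))$ in $\rG_0(A^k)$. An \emph{$\cO$-form} of an $A^K$-module $V$ is an $A^\cO$-submodule $L$ spanned over $\cO$ by a $K$-basis of $V$. The ring $\cO$ is an \emph{$A$-gate} in $\fp$ if every $V$ has an $\cO$-form and the class $[L/\fm L]$ of every $\cO$-form lies in $\rG_0(A(\fp))$. The \emph{decomposition map} of a gate is
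\[
\rd_A^{\fp,\cO}\colon \rG_0(A^K)\to\rG_0(A(\fp)),\qquad [V]\mapsto[L/\fm L].
\]
It is \emph{trivial} if it restricts to a bijection between the classes of simple modules. That this map is well defined is shown in \cite{GR} and \cite[\S1]{Thiel}. Our arguments do not rely on this: they involve only one form of each simple module, and are valid for every choice of these forms.

If $\cO$ is a valuation ring, every $V$ has an $\cO$-form. Indeed, the $A^\cO$-submodule generated by a basis of $V$ is finitely generated and torsion-free over $\cO$, hence free by (C2). Together with (C1) and \S\ref{sec:split}, this shows that \emph{an $A$-gate in $\fp$ exists whenever $A(\fp)$ splits}.

\section{The main theorems}\label{sec:main}

Let $\DecGen(A)$ be the set of primes $\fp$ such that an $A$-gate in $\fp$ exists and $\rd_A^{\fp,\cO}$ is trivial for every $A$-gate $\cO$ in $\fp$. Let $\DecEx(A)$ be its complement in $\Spec(R)$. For noetherian $R$, the next three theorems are the main results of \cite[\S2]{Thiel}.

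\begin{theorem}\label{thm:generic}
If $A^K$ splits, then $\DecGen(A)$ contains a non-empty open subset of $\Spec(R)$.
\end{theorem}

\begin{theorem}\label{thm:criterion}
If $A^K$ and $A(\fp)$ split, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] some $A$-gate in $\fp$ has trivial decomposition map;
\item[(b)] $\fp\in\DecGen(A)$;
\item[(c)] $\dim_{\rk(\fp)}\Jac(A(\fp))=\dim_K\Jac(A^K)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:open}
If all fibers of $A$ split, then $\DecGen(A)$ is open and contains the generic point. Each set $\DecGen(A|_\xi)$, for $\xi\in\Spec(R)$, is locally closed in $\Spec(R)$. If $R$ is noetherian, finitely many of these sets cover $\Spec(R)$.
\end{theorem}

The proof of openness produces equations. To state them we fix notation for the rest of the paper. Assume that $A^K$ splits. Let $S_1,\dots,S_r$ be its simple modules and put
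\[
d_i=\dim_K S_i,\qquad N=\sum_{i=1}^r d_i^2,\qquad E(C)=\prod_{i=1}^r\Mat_{d_i}(C)
\]
for any commutative ring $C$. A choice of bases of the $S_i$ gives a surjection
\[
\rho\colon A^K\to E(K)
\]
with kernel $\Jac(A^K)$, of dimension $n-N$. We call $\rho$ a \emph{Wedderburn map}. Let $M(\rho)$ be its $N\times n$ matrix with respect to $a_1,\dots,a_n$ and the matrix units. Let $\fD_A\subseteq K$ be the $R$-module generated by the $N\times N$ minors of $M(\rho)$.

\begin{theorem}\label{thm:equations}
The module $\fD_A$ does not depend on $\rho$ and is contained in $\Rbar$. If all fibers of $A$ split, then
\[
\DecEx(A)=\rV\bigl(R\cap\fD_A\Rbar\bigr).
\]
If moreover $\fD_A\subseteq R$, as happens when $R$ is normal, then $\DecEx(A)=\rV(\fD_A)$.
\end{theorem}

Up to taking radicals, this computes the decomposition discriminant of \cite{Thiel}. It includes the description by Schur elements given there.

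\begin{corollary}\label{cor:schur}
Let $R$ be normal and let $A$ be symmetric with split fibers. If $A^K$ is semisimple with Schur elements $c_1,\dots,c_r$, then $\DecEx(A)=\rV(c_1\cdots c_r)$.
\end{corollary}

\subsection{Examples}

The following examples are not needed for the proofs. They answer two questions from \cite[\S7]{Thiel} in the negative.

\begin{example}\label{ex:codim}
\emph{The exceptional locus need not have codimension one.} Let $x_1,\dots,x_c\in R$ be not all zero, and let $\lambda\colon R^c\to R$ be the linear form with these coefficients. Put $A=R\cdot1\oplus R^c$ with $vw=\lambda(v)w$ for $v,w\in R^c$. This is an exceptional algebra in the sense of \cite{Voight}. It has the characters $z+v\mapsto z$ and $z+v\mapsto z+\lambda(v)$. In each fiber their common kernel has square zero, so all fibers split. We have
\[
M(\rho)=\begin{pmatrix}1&0&\cdots&0\\1&x_1&\cdots&x_c\end{pmatrix},
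\]
and hence $\DecEx(A)=\rV(x_1,\dots,x_c)$. For $R=\mathbb{C}[x_1,\dots,x_c]$ this has codimension $c$.
\end{example}

\begin{example}\label{ex:nonsplit}
\emph{If only $A^K$ is assumed to split, neither the split locus nor $\DecGen(A)$ need be open.} Let $R=\mathbb{Q}[s,t]$ and $j=\left(\begin{smallmatrix}0&s\\1&0\end{smallmatrix}\right)$. The algebra $A=R+Rj+t\Mat_2(R)$ has basis $1,j,te_{11},te_{12}$, and $A^K=\Mat_2(K)$. For $\fp\ni t$, the image of $t\Mat_2(R)$ in $A(\fp)$ is an ideal of square zero with quotient $\rk(\fp)[X]/(X^2-s)$.

At $\fp=(t)$ this quotient is a field. So $A(\fp)$ does not split and has a single simple module, of dimension two. The discrete valuation ring $R_\fp$ is the only gate in $\fp$, and comparing dimensions gives $(t)\in\DecGen(A)$. At the points $(t,s-a^2)$ with $a\in\mathbb{Q}^\times$ the fiber splits and has two simple modules, so these points lie in $\DecEx(A)$. They are dense in $\rV(t)$, which proves both claims.
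\end{example}

\section{Connection with the Jacobson radical}\label{sec:jac}

Let $(\cO,\fm)$ be a local ring between $R$ and $K$, with residue field $k$. Call a Wedderburn map $\rho$ \emph{defined over $\cO$} if $\rho(A)\subseteq E(\cO)$. This holds if the chosen bases span $\cO$-forms $L_i$ of the $S_i$. Reduction modulo $\fm$ then gives a $k$-algebra morphism
\[
\rhobar\colon A^k\to E(k).
\]
Its matrix is $M(\rho)$ modulo $\fm$, and its column modules $k^{d_i}$ are the $L_i/\fm L_i$.

\begin{lemma}\label{lem:key}
If $\rho$ is defined over $\cO$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] some $N\times N$ minor of $M(\rho)$ lies outside $\fm$;
\item[(ii)] $\rhobar$ is surjective;
\item[(iii)] $\dim_k\Jac(A^k)=n-N$.
\end{enumerate}
If they hold, then $A^k$ splits and its simple modules are the $k^{d_i}$, each occurring once.
\end{lemma}

\begin{proof}
We first show that $\ker\rhobar$ is nil. Lift $\bar a\in\ker\rhobar$ to $a\in A^\cO\subseteq A^K$. View $\rho(a)$ as a block diagonal matrix of size $d=\sum_i d_i$, and let $P\in\cO[X]$ be its characteristic polynomial. The entries of $\rho(a)$ lie in $\fm$, so $P\equiv X^d$ modulo $\fm$. By Cayley--Hamilton, $P(a)$ lies in $\ker\rho=\Jac(A^K)$ and is therefore nilpotent. Its image in $A^k$ is $\bar a^{\,d}$, so $\bar a$ is nilpotent.

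By \S\ref{sec:split}, (ii) now implies (iii) and the last assertion. Conversely, since $\ker\rhobar\subseteq\Jac(A^k)$, condition (iii) forces $\rhobar$ to have rank at least $N=\dim_k E(k)$, which is (ii). The equivalence of (i) and (ii) is linear algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Gates in $\fp$ exist by \S\ref{sec:gates}. So it suffices to show, for an arbitrary gate $\cO$, that $\rd_A^{\fp,\cO}$ is trivial if and only if $\dim\Jac(A(\fp))=n-N$.

If the map is trivial, the simple modules of the split algebra $A(\fp)$ have dimensions $d_1,\dots,d_r$, and \eqref{eq:wedderburn} gives the equality.

Conversely, assume the equality. Choose $\cO$-forms $L_i$ of the $S_i$ and let $\rho$ be given by bases of the $L_i$. As $A(\fp)$ splits, passing to $A^k$ preserves the dimension of the radical and is a bijection on simple modules. So Lemma \ref{lem:key} applies and shows that the $L_i/\fm L_i$ are the simple modules, each occurring once.
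\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Fix $\rho$. The matrix $M(\rho)$ has rank $N$. Choose $0\neq f\in R$ such that $R[1/f]$ contains all its entries and the inverse of one non-zero $N\times N$ minor. If $f\notin\fp$, then $\rho$ is defined over $R_\fp$ and satisfies condition (i) of Lemma \ref{lem:key}. Thus $A(\fp)$ splits and its radical has dimension $n-N$. By Theorem \ref{thm:criterion}, $\fp\in\DecGen(A)$.
\end{proof}

\section{Proving openness}\label{sec:open}

Different primes may require different Wedderburn maps. The next lemma shows that this does not affect the minors.

\begin{lemma}\label{lem:invariance}
Each $N\times N$ minor of $M(\rho)$ is independent of $\rho$ and lies in $\Rbar$.
\end{lemma}

\begin{proof}
A change of bases composes $\rho$ with conjugation by a unit of $E(K)$. This multiplies each minor by the determinant of that conjugation. On $\Mat_d(K)$, the map $x\mapsto gxg^{-1}$ has determinant $\det(g)^d\det(g)^{-d}=1$, so the minors are unchanged.

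For each valuation ring $\cO$ of $K$ containing $R$, some $\rho$ is defined over $\cO$ by \S\ref{sec:gates}. So the minors lie in every such $\cO$, and hence in $\Rbar$ by (C3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equations}]
The first assertion is Lemma \ref{lem:invariance}. Assume that all fibers split. Let $\fq$ be a prime of $\Rbar$ and put $\fp=\fq\cap R$. By (C1) there is a valuation ring $(\cO,\fm)$ of $K$ containing $\Rbar$ with $\fm\cap\Rbar=\fq$. Apply Lemma \ref{lem:key} to a Wedderburn map defined over $\cO$, and then Theorem \ref{thm:criterion}. Since $A(\fp)$ splits, we obtain
\begin{equation}\label{eq:chain}
\fD_A\not\subseteq\fq
\iff \dim_k\Jac(A^k)=n-N
\iff \fp\in\DecGen(A).
\end{equation}
By (C4) every prime of $R$ arises from some $\fq$. Therefore $\DecEx(A)$ consists of the contractions of the primes containing $I=\fD_A\Rbar$. By (C4) for the integral extension $R/(R\cap I)\subseteq\Rbar/I$, these contractions form $\rV(R\cap I)$. If $\fD_A\subseteq R$, the first condition in \eqref{eq:chain} just says $\fD_A\not\subseteq\fp$.
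\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
The set $\DecGen(A)$ is open by Theorem \ref{thm:equations}, and it contains $(0)$ by Theorem \ref{thm:criterion}. The fibers of $A|_\xi$ are fibers of $A$, so the same applies to $A|_\xi$. Thus $\DecGen(A|_\xi)$ is open in $\rV(\xi)$ and contains $\xi$.

Let $R$ be noetherian, and suppose that some closed set is not covered by finitely many of the sets $\DecGen(A|_\xi)$. A minimal such closed set is irreducible, say equal to $\rV(\xi)$. Removing $\DecGen(A|_\xi)$ from it leaves a smaller closed set, which has a finite cover by minimality. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:schur}]
Here $N=n$, so $\fD_A$ is generated by $\delta=\det M(\rho)$. The symmetrizing form is $\tau=\sum_i c_i^{-1}\chi_i$, where $\chi_i$ is the character of $S_i$, and the $c_i$ lie in $R$ because $R$ is normal \cite[7.2.6 and 7.3.9]{GP}. The Gram determinant of $(x,y)\mapsto\tau(xy)$ is a unit of $R$ in the basis $a_1,\dots,a_n$, and it is $\pm\prod_i c_i^{-d_i^2}$ in the basis of matrix units. Hence $\delta^2$ equals $\prod_i c_i^{d_i^2}$ up to a unit of $R$. Now apply Theorem \ref{thm:equations}.
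\end{proof}

\section{Open questions}\label{sec:questions}

\begin{enumerate}
\item The definition of $\fD_A$ uses the simple modules of the generic fiber. Can its zero locus be found without constructing them, for instance for restricted rational Cherednik algebras?
\item Let $R$ be noetherian and normal, and let all fibers split. If $A^K$ is semisimple, then $\fD_A$ is principal, so $\DecEx(A)$ is empty or pure of codimension one. Example \ref{ex:codim} shows that this fails in general. Does it hold for all symmetric algebras?
\end{enumerate}

\end{document}
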